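\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\TN}{\mathbb{T}^N}
\newcommand{\Ds}{D^\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\sn}[1]{[\![#1]\!]}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal rates for nonlocal HJB equations]{Optimal Rates of Convergence in Periodic Homogenization of Nonlocal Hamilton-Jacobi-Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate of convergence in the periodic homogenization of uniformly elliptic Hamilton-Jacobi-Bellman equations with nonlocal diffusion of order $\sigma$. For $\sigma\in(1,2)$ and Lipschitz data the rate is $\epsilon^{\sigma-1}$. Without drift, for $\sigma\in(0,2)$ and data of class $C^\beta$ in the slow variable, it is $\epsilon^{\min\{\beta,\sigma,1\}}$, provided the minimum is attained only once. The kernels may depend on the slow variable. The proof uses convex functions of second differences of the effective solution to build sub- and supersolutions which are strict wherever that solution is rough.
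\end{abstract}

\maketitle

\noindent\textbf{AMS classification (2020):} 35B27, 35R09, 35J60, 35D40.

\section{Introduction}

This paper concerns the behavior as $\epsilon\to0$ of the bounded solution of
\begin{equation}\label{eq}
u^\epsilon+\sup_{\theta\in\Theta}\big\{-L^\theta_{x,x/\epsilon}u^\epsilon(x)-f^\theta(x,x/\epsilon)\cdot Du^\epsilon-l^\theta(x,x/\epsilon)\big\}=0\quad\text{in }\RN .
\end{equation}
The data are periodic in the fast variable $y=x/\epsilon$, and the diffusion is
\[
L^\theta_{x,y}\phi(x)=\mathrm{P.V.}\int_{\RN}[\phi(x+z)-\phi(x)]\,\frac{a^\theta(x,y,\hat z)}{|z|^{N+\sigma}}\,dz,\qquad \hat z=\frac{z}{|z|},
\]
where $\sigma\in(0,2)$ and $a^\theta$ is even in $\hat z$ and lies between two positive constants. A drift $f$ is allowed when $\sigma>1$. Equation \eqref{eq} is the dynamic programming equation of a discounted control problem for a jump process in a periodic medium. Its solutions converge to the solution $u$ of an \textsl{effective problem}, and our goal is to find the exact order of $\|u^\epsilon-u\|_\infty$.

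\medskip

The qualitative theory for local equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{E89}. Algebraic rates were proved by Capuzzo-Dolcetta and Ishii \cite{CDI} for first-order equations, and by Camilli and Marchi \cite{CM} and Caffarelli and Souganidis \cite{CSo} for fully nonlinear elliptic ones. For smooth second-order operators there are higher-order expansions \cite{KL}, and in the linear case the optimal rate is $\epsilon$, see \cite{GTY}. In the nonlocal setting, we refer to \cite{Sch,CGT} for qualitative results on nonlinear equations, and to \cite{CCKW,PSSZ,KNW} for rates for linear symmetric operators.

Two works are closest to ours. Rodr\'iguez-Paredes and Topp \cite{RPT} obtained the first rate for \eqref{eq}, for $\sigma\in(1,2)$, Lipschitz $f$ and $l$, and kernels independent of $x$. Their bound is $C\epsilon^{\bar\alpha}$, where $\bar\alpha$ is a small exponent coming from the nonlocal Evans-Krylov theorem \cite{CS,S}. When none of the data depends on $x$, so that $u$ is constant, they obtained $C\epsilon^{\sigma-1}$, and $C\epsilon^\sigma$ if moreover $f\equiv 0$. Recently, Ciomaga, Rodr\'iguez-Paredes and Topp \cite{CRT} treated $x$-dependent kernels of any order $\sigma\in(0,2)$, without drift. They proved the rate $\epsilon^{\sigma\alpha/(2+\alpha)}$ for $C^\alpha$ data, with $\alpha$ below the Evans-Krylov exponent, and left its optimality open.

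We prove that, for data of class $C^\beta$ in $x$,
\[
\|u^\epsilon-u\|_\infty\le C\big(\epsilon^{\min\{\beta,\sigma,1\}}+\|f\|_\infty\,\epsilon^{\sigma-1}\big)
\]
whenever the minimum is attained only once, and we show that none of the four exponents can be improved. In particular, the optimal rate under the assumptions of \cite{RPT} is $\epsilon^{\sigma-1}$, and the exponent of \cite{CRT} is not optimal.

\medskip

Let us describe the obstacle and the way around it. The error made by the perturbed test function at a point $x$ is essentially the oscillation, at scale $\epsilon$ around $x$, of the derivatives of order $\sigma$ of $u$. The effective Hamiltonian is convex but in general not smooth, and the available bound for this oscillation is $\epsilon^\alpha$ with $\alpha$ small. One should not expect much more at every point: for second-order Bellman equations the H\"older exponent of the Hessian can be arbitrarily small \cite{FR}.

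We therefore keep the oscillation as a function $T(x)$, and look for a small perturbation $\Psi$ such that $u+\Psi$ and $u-\Psi$ are sub- and supersolutions with a margin comparable to $T(x)$. By convexity, a discrete Laplacian $W$ of $u$ is almost a subsolution of the linearized equation. A convex increasing function of $W$, here a logarithm, is then a subsolution with an additional positive term. This term controls the roughness of $u$ at a fine scale, at the price of a small multiple of the roughness at a coarser scale. The function $\Psi$ is obtained by summing over the scales.

Several ingredients of this construction are borrowed. The averaging of subsolutions of convex equations is central in \cite{K,CS}. Gaining a positive term from a convex function of derivatives is Bernstein's idea; see \cite{CDV,RTW} for nonlocal versions, and \cite{E10} for the related weighted estimates of the adjoint method. Our one-sided bound for $W$ follows the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Regularity that holds only at well-chosen points was used to obtain rates in \cite{CSo}. The final comparison is the two-step maximum argument of \cite{CM,RPT}, here with exact correctors in place of discounted ones.

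\medskip

Section \ref{secmain} contains the assumptions and the statements. Section \ref{seceff} treats the cell problem and the effective problem. The perturbation $\Psi$ is built in Section \ref{secest}. The rate is proved in Section \ref{secrate}, and its optimality in Section \ref{secopt}.

\section{Assumptions and Main results}\label{secmain}

We write $\|v\|_b$ for the norm of the space $C^b(\RN)$ of bounded H\"older functions, and $[v]_{b;B}$ for the top-order seminorm on a set $B$. The exponent $b=1$ means Lipschitz continuity. The set $\Theta$ is any nonempty set. Given $0<\gamma\le\Gamma$, let $\A$ be the set of even measurable functions $a:S^{N-1}\to[\gamma,\Gamma]$. We assume that
\begin{equation}\label{A1}
a^\theta(x,y,\cdot)\in\A\ \text{ for all }(\theta,x,y)\in\Theta\times\RN\times\TN,\qquad f\equiv0\ \text{ if }\sigma\le1 .
\end{equation}
We also assume that there are $\beta\in(0,2)$, $\alpha_0\in(0,1)$ and $C_0>0$ such that each of the functions $g=a^\theta(\cdot,\cdot,\hat z)$, $f^\theta$, $l^\theta$ satisfies
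\begin{equation}\label{A2}
\sup_y\|g(\cdot,y)\|_{\beta}+\sup_x\|g(x,\cdot)\|_{\alpha_0}\le C_0 .
\end{equation}
Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $N,\sigma,\gamma,\Gamma,\beta,\alpha_0,C_0$. When $\sigma\le 1$, the drift terms, the variable $p$, and all statements on gradients of functions that are merely $C^{\sigma+\alpha}$ are to be omitted.

We fix $0<\alpha<\min\{\alpha_0,\beta,\sigma\}$ so small that Theorem \ref{serra} below applies, that $(\sigma,\sigma+\alpha]$ contains no integer, and that $\alpha<\sigma-1$ if $\sigma>1$.

Let $X$ be the space of even functions in $L^1(S^{N-1})$, with norm $\|\cdot\|$, and write $\langle a,M\rangle=\int_{S^{N-1}}aM$. The role of the Hessian is played by $\Ds v(x)\in X$, where
\[
\Ds v(x)(\hat z)=\frac12\int_0^\infty\big[v(x+t\hat z)+v(x-t\hat z)-2v(x)\big]\frac{dt}{t^{1+\sigma}} .
\]
Thus $L_av:=\langle a,\Ds v\rangle$ is the operator with kernel $a(\hat z)|z|^{-N-\sigma}$, and \eqref{eq} reads $u^\epsilon+H(x,x/\epsilon,Du^\epsilon,\Ds u^\epsilon)=0$ with
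\[
H(x,y,p,M)=\sup_\theta\big\{-\langle a^\theta(x,y),M\rangle-f^\theta(x,y)\cdot p-l^\theta(x,y)\big\}.
\]
By Lemma \ref{solv} below, \eqref{eq} has a unique bounded viscosity solution $u^\epsilon$. It belongs to $C^{\sigma+\alpha}(\RN)$, and $\|u^\epsilon\|_\infty\le C_0$.

The effective Hamiltonian $\bar H(x,p,M)$ is the unique constant for which the \textsl{cell problem}
\begin{equation}\label{cp}
H\big(x,y,p,M+\Ds w(y)\big)=\bar H(x,p,M),\qquad y\in\TN,
\end{equation}
has a solution $w$, and the effective problem is
\begin{equation}\label{eff}
u+\bar H(x,Du,\Ds u)=0\quad\text{in }\RN .
\end{equation}

Our first result writes $\bar H$, on bounded sets, as a Bellman operator whose kernels and index set do not depend on $x$. For $\Lambda\ge1$, $a\in\A$ and $b\in\RN$, set
\begin{align*}
\bar l_{a,b}(x)&=\sup_{|p|+\|M\|\le\Lambda}\big\{-\langle a,M\rangle-b\cdot p-\bar H(x,p,M)\big\},\\
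\bar H_\Lambda(x,p,M)&=\sup_{a\in\A,\ |b|\le\|f\|_\infty}\big\{-\langle a,M\rangle-b\cdot p-\bar l_{a,b}(x)\big\}.
\end{align*}

\begin{theorem}\label{teoeff}
Assume \eqref{A1} and \eqref{A2}. Then $\bar H\le\bar H_\Lambda$, with equality when $|p|+\|M\|\le\Lambda$. Problem \eqref{eff} has a unique solution $u\in C^{\sigma+\alpha}(\RN)$, and $\|u\|_{\sigma+\alpha}\le C$.
\end{theorem}

Classical solvability of \eqref{eff} is due to \cite{RPT} and \cite{CRT} in their respective settings. The formula above gives a short proof covering both. We now state the main result.

\begin{theorem}\label{teorate}
Let $\sigma\in(0,2)$ and assume \eqref{A1} and \eqref{A2}. Suppose that one of the three numbers $\beta,\sigma,1$ is strictly smaller than the other two. Then
\[
\|u^\epsilon-u\|_\infty\le C\big(\epsilon^{\min\{\beta,\sigma,1\}}+\|f\|_\infty\,\epsilon^{\sigma-1}\big)\quad\text{for all }\epsilon\in(0,1).
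\]
\end{theorem}

Since $\beta$ can always be decreased in \eqref{A2}, we may take $\beta=\sigma-1$ to obtain the following.

\begin{corollary}
Let $\sigma\in(1,2)$ and assume \eqref{A1} and \eqref{A2} with $\beta\ge\sigma-1$. Then $\|u^\epsilon-u\|_\infty\le C\epsilon^{\sigma-1}$. This applies in particular under the assumptions of \cite{RPT}, where $\beta=1$ and $a^\theta=|\hat z^tA^\theta(y,\hat z)\hat z|^{-(N+\sigma)/2}$.
\end{corollary}

Each exponent in Theorem \ref{teorate} is attained, already by linear equations.

\begin{theorem}\label{teoopt}
In each of the following cases there is a linear equation satisfying \eqref{A1} and \eqref{A2} for which $\limsup_{\epsilon\to0}\epsilon^{-b}\|u^\epsilon-u\|_\infty>0$:
\begin{enumerate}[(i)]
\item $b=\beta\in(0,1)$, with $f\equiv0$;
\item $b=\sigma$, with $f\equiv0$ and smooth data;
\item $b=\sigma-1$, with $\sigma>1$ and smooth data;
\item $b=1$, with $\sigma>1$, $N\ge2$, $f\equiv0$ and smooth data.
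\end{enumerate}
\end{theorem}

Two cases are not settled here. If the minimum of $\beta,\sigma,1$ is attained more than once, then decreasing $\beta$ gives every smaller exponent, but for $f\equiv0$ we do not know whether the endpoint holds without a loss. We also do not treat drifts when $\sigma\le1$.

\section{Representation formula: Proof of Theorem \ref{teoeff}}\label{seceff}

The only nonlinear regularity result that we use is the following a priori estimate, a particular case of \cite[Theorem 1.1]{S}.

\begin{theorem}[Serra]\label{serra}
Let $\alpha>0$ be smaller than a constant depending only on $N,\sigma,\gamma,\Gamma$, with $\sigma+\alpha\notin\mathbb N$. Let $L_i$ be operators with kernels $k_i(x,z)|z|^{-N-\sigma}$, where $k_i$ is even in $z$, $\gamma\le k_i\le\Gamma$ and $[k_i(\cdot,z)]_{\alpha;\RN}\le A_0$. If $v\in C^{\sigma+\alpha}(B_2)\cap C^\alpha(\RN)$ solves $\inf_i\{L_iv+c_i\}=0$ in $B_2$, then
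\[
\|v\|_{C^{\sigma+\alpha}(B_1)}\le C(N,\sigma,\alpha,\gamma,\Gamma,A_0)\Big(\|v\|_\alpha+\sup_i\|c_i\|_{C^\alpha(B_2)}\Big).
\]
\end{theorem}

We will also use two standard consequences of the bounds on second differences of H\"older functions:
\begin{align}
\sup_x\|\Ds v(x)\|&\le C\|v\|_\infty^{\alpha/(\sigma+\alpha)}\|v\|_{\sigma+\alpha}^{\sigma/(\sigma+\alpha)},\label{interp}\\
\|\Ds v\|_{C^\alpha(B_1(x);X)}&\le C\sum_{k\ge0}2^{-k\sigma}\sup_{x'\in B_{2^k}(x)}\|v\|_{C^{\sigma+\alpha}(B_1(x'))}.\label{mapping}
\end{align}
We set $\Xi(x)=(1+|x|^2)^{\alpha/2}$, so that $|D\Xi|+\|\Ds\Xi\|\le C$. We let $d=2$ if $\sigma>1$, and $d=1$ if $\sigma\le1$.

\begin{lemma}\label{solv}
Let $\lambda\in(0,1]$ and $a_i(x,\cdot)\in\A$, and let $a_i(\cdot,\hat z)$, $b_i$, $c_i$ be uniformly bounded in $C^\alpha(\RN)$. Then
\[
\lambda v=\inf_i\big\{\langle a_i(x),\Ds v\rangle+b_i\cdot Dv+c_i\big\}\quad\text{in }\RN
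\]
has a solution $v\in C^{\sigma+\alpha}(\RN)$, which is its only bounded viscosity solution. Moreover,
\[
\lambda\|v\|_\infty\le\|\inf_ic_i\|_\infty,\qquad \|v\|_{\sigma+\alpha}\le C\big(\|v\|_\infty+\sup_i\|c_i\|_\alpha\big),
\]
where $C$ depends on the bounds for $a_i,b_i$, but not on $\lambda$ or $c_i$.
\end{lemma}

\begin{proof}
A subsolution $v_1$ and a supersolution $v_2$ in $C^{\sigma+\alpha}(\RN)$ are compared by evaluating the equation at a maximum of $v_1-v_2-\zeta\Xi$ and letting $\zeta\to0$. The same works if one of them satisfies its inequality only in the viscosity sense, after mollifying the other. This gives uniqueness and the first estimate. The second follows from Theorem \ref{serra}, with costs $c_i+b_i\cdot Dv-\lambda v$, and interpolation.

For existence, replace $a_i(x,\hat z)$ by $\gamma$ for $|z|<1/n$. The equation becomes $\lambda v+c(-\Delta)^{\sigma/2}v=F_n[v]$, where $F_n$ is Lipschitz from $C_b^{d-1}$ to $C_b$ and maps bounded sets of $C^{d-1+\alpha}$ to bounded sets of $C^\alpha$. The resolvent $(\mu+c(-\Delta)^{\sigma/2})^{-1}$ is bounded from $C_b$ to $C^{d-1+\alpha}$ and from $C^\alpha$ to $C^{\sigma+\alpha}$. Its norm from $C_b$ to $C_b^{d-1}$ tends to zero as $\mu\to\infty$. For large $\mu$ and $g\in C^\alpha$, the contraction principle therefore gives a solution $\mathcal Sg\in C^{\sigma+\alpha}$ of $\mu v+c(-\Delta)^{\sigma/2}v=F_n[v]+g$.

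By comparison, $\mathcal S$ is $\mu^{-1}$-Lipschitz in the uniform norm. Hence the iterates $v_{k+1}=\mathcal S((\mu-\lambda)v_k)$, $v_0=0$, converge uniformly. They are bounded in $C^{d-1+\alpha}$, and then in $C^{\sigma+\alpha}$, so the limit solves the modified equation. The two estimates hold uniformly in $n$, and we let $n\to\infty$ along a subsequence.
\end{proof}

\begin{lemma}\label{cell}
Let $\xi=(x,p,M)$ and $Q=1+|p|+\|M\|$.
\begin{enumerate}[(a)]
\item There is a unique pair $(w_\xi,\bar H(\xi))\in C^{\sigma+\alpha}(\TN)\times\R$ solving \eqref{cp} with $w_\xi(0)=0$, and $|\bar H(\xi)|+\|w_\xi\|_{\sigma+\alpha}\le CQ$.
\item If $v\in C^{\sigma+\alpha}(\TN)$ and $h(y)=H(x,y,p,M+\Ds v(y))$, then
\[
\min h\le\bar H(\xi)\le\max h,\qquad\osc(v-w_\xi)\le C\osc h .
\]
\item $\bar H$ is convex in $(p,M)$. If $\xi'=(x',p',M')$, then $|\bar H(\xi)-\bar H(\xi')|$ and $\|w_\xi-w_{\xi'}\|_\infty$ are at most
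\[
C\big(Q\min\{|x-x'|,1\}^{\min\{\beta,1\}}+\|f\|_\infty|p-p'|+\|M-M'\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels are bounded below on a period cell. So if $g\in C^{\sigma+\alpha}(\TN)$ has its maximum at $y_+$ and its minimum at $y_-$, then for all $a\in\A$
\begin{equation}\label{doeblin}
-L_ag(y_+)\ge c\Big(\max g-\int_{\TN}g\Big),\qquad L_ag(y_-)\ge c\Big(\int_{\TN}g-\min g\Big).
\end{equation}
Let $w_\lambda$ solve $\lambda w_\lambda+H(x,y,p,M+\Ds w_\lambda)=0$. It is periodic by uniqueness, and $|\lambda w_\lambda|\le CQ$. Evaluating the equation at its extrema and using \eqref{doeblin}, we get $\osc w_\lambda\le CQ$. Lemma \ref{solv} then gives $\|w_\lambda-w_\lambda(0)\|_{\sigma+\alpha}\le CQ$, and a subsequence converges as $\lambda\to0$ to a solution of \eqref{cp}.

Applying \eqref{doeblin} to $g=v-w_\xi$ gives
\[
h(y_+)-\bar H(\xi)\ge c\Big(\max g-\int_{\TN} g\Big),\qquad \bar H(\xi)-h(y_-)\ge c\Big(\int_{\TN} g-\min g\Big).
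\]
This proves (b) and the uniqueness in (a). Convexity follows from (b) with $v$ a convex combination of correctors. The last estimate is (b) at $\xi'$ with $v=w_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoeff}]
By the definition of $\bar l_{a,b}$, we have $\bar H_\Lambda\le\bar H$ when $|p|+\|M\|\le\Lambda$. Given any $(x,p,M)$, let $(-b,-a)$ be a subgradient at $(p,M)$ of the continuous convex function $\bar H(x,\cdot,\cdot)$, with $a\in L^\infty(S^{N-1})$ even. By Lemma \ref{cell}(b),
\[
\bar H(x,p+p',M+M')-\bar H(x,p,M)\le\|f\|_\infty|p'|+\sup_{a'\in\A}\langle a',-M'\rangle
\]
for all $p',M'$, which forces $|b|\le\|f\|_\infty$ and $a\in\A$. The subgradient inequality gives $\bar l_{a,b}(x)\le-\langle a,M\rangle-b\cdot p-\bar H(x,p,M)$. Hence $\bar H\le\bar H_\Lambda$ everywhere.

By Lemma \ref{cell}, $\|\bar l_{a,b}\|_{\min\{\beta,1\}}\le C\Lambda$ and $|\bar H_\Lambda(x,0,0)|=|\bar H(x,0,0)|\le C$. So Lemma \ref{solv} provides a solution of $u+\bar H_\Lambda(x,Du,\Ds u)=0$ with $\|u\|_\infty\le C$ and $\|u\|_{\sigma+\alpha}\le C\Lambda$. By interpolation,
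\[
|Du|+\|\Ds u\|\le C\Lambda^{\sigma/(\sigma+\alpha)}\le\Lambda/2
\]
if $\Lambda$ is a large constant, which we fix from now on. Thus $u$ solves \eqref{eff}. Any two solutions in $C^{\sigma+\alpha}(\RN)$ solve the same truncated equation at a large enough level, and so they coincide.
\end{proof}

\section{Estimates for the Effective Solution}\label{secest}

In this section and the next, the hypotheses of Theorem \ref{teorate} are in force. Let $\nu=\min\{\sigma,1\}$ if $\sigma\ne1$, and $\nu=(1+\beta)/2$ if $\sigma=1$. Then $\alpha<\nu\le\sigma$ and $\beta\neq\nu$, and the rate to be proved is $\E(\epsilon)$, where
\[
\E(t)=t^{\min\{\beta,\nu\}}+\|f\|_\infty t^{\sigma-1}.
\]
If $\beta>\nu$, we decrease $\beta$ so that $\nu<\beta\le\nu+\alpha^2/2$; this does not change $\E$. In particular $\beta<\sigma+\alpha$, and $\beta<1$ if $\sigma\le1$. For $t\le1$ set
\[
m_1(t)=t^{\min\{\beta,1\}}+\|f\|_\infty t^{\sigma-1},\qquad m_2(t)=t^\beta+\|f\|_\infty t^{\sigma-1},
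\]
and let $m_1(t)=m_1(1)t^\alpha$ for $t\ge1$. Then $m_2\le m_1\le\E$, and $m_1(t)/t^\alpha$ is nondecreasing. Summing geometric series, we find for all $\rho>0$
\begin{equation}\label{summ}
\sum_{k\ge0}2^{-k\sigma}m_1(2^k\rho)\le C\E(\rho),\qquad \sum_{k\ge0}2^{-k\nu}m_1(2^k\rho)\le C\E(\rho)\ \text{ if }\sigma\le1 .
\end{equation}

We freeze the lower-order terms and define
\[
I[v](x)=-u(x)-\bar H_\Lambda\big(x,Du(x),\Ds v(x)\big)=\inf_{a\in\A}\{L_av(x)+c_a(x)\},
\]
where $c_a=\inf_{|b|\le\|f\|_\infty}\{b\cdot Du+\bar l_{a,b}\}-u$. The operator $I$ is concave, and
\begin{equation}\label{ca}
I[u]=0,\qquad|c_a(x)-c_a(x')|\le Cm_1(|x-x'|).
\end{equation}

\begin{lemma}\label{midpoint}
Let $|h|\le1$ and $u_h=\frac12\big(u(\cdot+h)+u(\cdot-h)\big)$. Then $I[u_h]\ge-Cm_2(|h|)$.
\end{lemma}

\begin{proof}
If $\beta<1$ this follows from \eqref{ca}. Let $\beta>1$ and $x_\pm=x\pm h$. Let $w_\pm$ be the correctors at $(x_\pm,Du(x_\pm),\Ds u(x_\pm))$, and put $M_\pm(y)=\Ds u(x_\pm)+\Ds w_\pm(y)$. Lemma \ref{cell} gives $\|w_+-w_-\|_\infty\le C|h|^\alpha$, so $\|M_+-M_-\|\le C|h|^{\alpha^2/2}$ by \eqref{interp}. For all $\theta$ and $y$, writing $a_\pm=a^\theta(x_\pm,y)$, we have
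\[
u(x_\pm)\le\langle a_\pm,M_\pm\rangle+f^\theta(x_\pm,y)\cdot Du(x)+l^\theta(x_\pm,y)+C\|f\|_\infty|h|^{\sigma-1}.
\]
We average these two inequalities, using
\[
\langle a_+,M_+\rangle+\langle a_-,M_-\rangle=\tfrac12\langle a_++a_-,M_++M_-\rangle+\tfrac12\langle a_+-a_-,M_+-M_-\rangle .
\]
The last term is $O(|h|^{1+\alpha^2/2})$, and the second differences in $x$ of $u,a^\theta,f^\theta,l^\theta$ are $O(|h|^\beta)$. Hence $u(x)+H\big(x,y,Du(x),\frac12(M_++M_-)\big)\le Cm_2(|h|)$. By Lemma \ref{cell}(b), the same bound holds for $u(x)+\bar H(x,Du(x),\Ds u_h(x))$, and $\bar H=\bar H_\Lambda$ at this point.
\end{proof}

\subsection{A pointwise measure of roughness}
Let $\PP$ be the space of polynomials of degree at most $d$. For $x\in\RN$ and $\rho>0$, define
\begin{align*}
\omega_\rho(x)&=\rho^\alpha\inf_{P\in\PP}[u-P]_{\sigma+\alpha;B_\rho(x)},&
S_\rho(x)&=\sum_{j\ge0}2^{-j\sigma}\omega_{2^j\rho}(x),\\
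e_\rho(x)&=\rho^{d-1-\sigma}\inf_{P\in\PP}\fint_{B_\rho(x)}|D^{d-1}(u-P)|,&
T_\rho(x)&=\E(\rho)+\sum_{j\ge0}2^{-j\nu}e_{2^j\rho}(x).
\end{align*}
It follows from the definitions that
\begin{equation}\label{Tprop}
e_\rho\le C\omega_\rho\le C\rho^\alpha,\qquad T_{2\rho}\le2^\nu T_\rho,\qquad T_\rho\le C\rho^\alpha\ \text{ if }\rho\le1 .
\end{equation}
The rescaling $u\mapsto\rho^{-\sigma}u(\rho\,\cdot)$ preserves the values of $\Ds u$, $\omega$, $e$ and $S$, with points and radii divided by $\rho$. For $g:\RN\to X$ we also set
\[
\sn{g}_{x,\rho}=\rho^\alpha[g]_{\alpha;B_\rho(x)}+\sum_{k\ge0}2^{-k\sigma}\osc_{B_{2^k\rho}(x)}g .
\]
Splitting the sum at $k=j$, we see that
\begin{equation}\label{scale}
\sn{g}_{x,\rho}\le C2^{-j\alpha}\sn{g}_{x,2^j\rho}\quad\text{for all integers }j\ge0 .
\end{equation}
We fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

\begin{lemma}\label{schauder}
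For all $x\in\RN$ and $\rho>0$, we have $S_\rho(x)+\sn{\Ds u}_{x,\rho}\le CT_\rho(x)$.
\end{lemma}

\begin{proof}
We omit $x$ from the notation. Let $\mu=\min\{1,\sigma+\alpha/2\}$ and
\[
F_\rho=m_1(\rho)+\sum_{j\ge0}2^{-j\mu}e_{2^j\rho},\qquad
A_\rho=\begin{cases}\omega_{8\rho}&\text{if }\sigma>1,\\ \sum_{j\ge0}2^{-j\mu}\omega_{2^j\rho}&\text{if }\sigma\le1.\end{cases}
\]
We first show that, for every $\zeta>0$,
\begin{equation}\label{claim}
\omega_\rho\le\zeta A_\rho+C_\zeta F_\rho,\qquad\rho^\alpha[\Ds u]_{\alpha;B_\rho(x)}\le C(A_\rho+F_\rho).
\end{equation}

\emph{Step 1: the tails.} Let $U(z)=\rho^{-\sigma}u(x+\rho z)$, let $P_j\in\PP$ minimize $\fint_{B_{2^j}}|D^{d-1}(U-P)|$, and let $v=U-P_0$. If $\sigma>1$, we choose the constant term of $P_0$ so that $\int_{B_8}v=0$. We write $Q=\zeta A_\rho+C_\zeta F_\rho$, with $C_\zeta$ large, and check that
\begin{equation}\label{tail}
\|v\|_{L^1(B_8)}\le CF_\rho,\qquad\int_{\RN}\frac{|v(z+h)-v(z'+h)|}{(1+|h|)^{N+\sigma}}\,dh\le CQ|z-z'|^\alpha\quad(z,z'\in B_2).
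\end{equation}

If $\sigma>1$, the affine map $D(P_{i+1}-P_i)$ is bounded on $B_{2^j}$, $j\geq i$, by $C2^{j-i}2^{i(\sigma-1)}(e_{2^i\rho}+e_{2^{i+1}\rho})$. Therefore
\[
\int_{\RN}\frac{|Dv(h)|\,dh}{(1+|h|)^{N+\sigma}}\le C\sum_{j\ge0}2^{j(1-\sigma)}\sum_{i\le j}2^{i(\sigma-2)}e_{2^i\rho}\le CF_\rho .
\]
This and Poincar\'e's inequality give \eqref{tail}.

If $\sigma\le1$, comparing $P_0$ and $P_3$ on $B_1$ gives the first bound in \eqref{tail}. Interpolation between $L^1$ and $C^{\sigma+\alpha}$ on $B_{2^j}$, and comparison of consecutive $P_i$, give
\[
[U-P_j]_{\mu;B_{2^j}}\le2^{j(\sigma-\mu)}(\zeta\omega_{2^j\rho}+C_\zeta e_{2^j\rho}),\qquad|D(P_j-P_0)|\le C\sum_{i\le j}2^{i(\sigma-1)}e_{2^i\rho}.
\]
Multiplying by $2^{-j\sigma}$ and summing in $j$ gives the second bound.

\emph{Step 2: localization.} Let $v_1=\chi(\cdot/8)v$ and $g=U-v_1$. Since all norms on $\PP$ are equivalent, \eqref{tail} gives $\|v_1\|_{\sigma+\alpha}\le C(A_\rho+F_\rho)$. By interpolation with the $L^1$ bound, $\|v_1\|_\alpha\le CQ$ and $|L_av_1|\le C'Q$ for all $a\in\A$.

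We have $g=P_0+(v-v_1)$. The second differences of $P_0$ do not depend on the base point, and $v-v_1$ vanishes on $B_4$. Hence \eqref{tail} implies $[\Ds g]_{\alpha;B_2}\le CQ$. With $\zeta=1$ and \eqref{mapping}, this proves the second inequality in \eqref{claim}.

Next, $\inf_a\{L_av_1+\tilde c_a\}=0$, where $\tilde c_a=c_a(x+\rho\,\cdot)+L_ag$ satisfies $[\tilde c_a]_{\alpha;B_2}\le CQ$ by \eqref{ca}. The equation implies $\tilde c_a\ge-C'Q$, and it remains true if $\tilde c_a$ is replaced by $\min\{\tilde c_a,C'Q\}$. These new costs are bounded by $CQ$ in $C^\alpha(B_2)$. Theorem \ref{serra} yields $\omega_\rho\le CQ$, which completes the proof of \eqref{claim} since $\zeta$ is arbitrary.

\emph{Step 3: absorption.} By \eqref{claim}, it suffices to prove
\begin{equation}\label{absorb}
\sum_{k\ge0}2^{-k\sigma}(A_{2^k\rho}+F_{2^k\rho})\le CT_\rho .
\end{equation}
If $\sigma>1$, then $F_\rho\le T_\rho$, so $\omega_\rho\le\frac1{16}\omega_{8\rho}+CT_\rho$. Iterating and using \eqref{Tprop}, we get $\omega_\rho\le CT_\rho$. Thus $A_{2^k\rho}+F_{2^k\rho}\le C2^kT_\rho$, and \eqref{absorb} follows.

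If $\sigma\le1$, then $\mu>\nu$. Let $\Sigma=\sum_k2^{-k\nu}\omega_{2^k\rho}$, which is finite. Exchanging sums and using \eqref{summ}, we find $\sum_k2^{-k\nu}A_{2^k\rho}\le C\Sigma$ and $\sum_k2^{-k\nu}F_{2^k\rho}\le CT_\rho$. So \eqref{claim} gives $\Sigma\le C\zeta\Sigma+C_\zeta T_\rho$. Hence $\Sigma\le CT_\rho$, and \eqref{absorb} follows because $\nu\le\sigma$.
\end{proof}

\subsection{A subsolution for a single scale}
The next lemma is the main step of the paper.

\begin{lemma}\label{onescale}
There are constants $\eta,\kappa>0$ with the following property. For every $R\in(0,1]$ and $r\in\{2^{-1},2^{-2},\dots\}$ there is $\psi\in C^{\sigma+\alpha}(\RN)$ such that, for all $x\in\RN$,
\begin{enumerate}[(a)]
\item $I[u+r^\kappa\psi](x)\ge r^\kappa\big(e_R(x)-Cr^\eta T_R(x)-Cr^{-\kappa}m_2(R)\big)$;
\item $R^{-\sigma}|\psi(x)|+R^{1-\sigma}|D\psi(x)|+\|\Ds\psi(x)\|+\sn{\Ds\psi}_{x,R}\le Cr^{-\kappa}T_R(x)$.
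\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that
\begin{equation}\label{nuprime}
\nu':=\nu+2\eta<\min\{\sigma+\alpha,\ 2-\sigma/2,\ d+1-\sigma\},
\end{equation}
and let $\rho=R/r$ and $s=r^{1+2/(\sigma+1-d)}$. In Steps 1--4 we replace $u$ by $\rho^{-\sigma}u(\rho\,\cdot)$ and $c_a$ by $c_a(\rho\,\cdot)$, keeping the notation $u,c_a,I,\omega,e,S$. The radii $\rho$ and $R$ thus become $1$ and $r$. Of the global norm of the rescaled $u$ we use only that it is finite, so no constant depends on $R$ or $r$.

\emph{Step 1: auxiliary functions.} Let $\varphi=\chi/\int\chi$ and $\varphi_t=t^{-N}\varphi(\cdot/t)$. Define
\[
\Omega=\varphi*S_1+s^{-2}m_2(R),\qquad Z=\Delta\varphi*u,\qquad W(x)=\frac{2N}{s^2}\Big(\fint_{\partial B_s(x)}u-u(x)\Big).
\]
The quantity $\omega$ is monotone under inclusion of balls. Hence $S_1\le C(\omega_{2^{k+1}}(x)+S_1(x))$ on $B_{2^k}(x)$, and so $\sum_k2^{-k\sigma}\sup_{B_{2^k}(x)}S_1\le CS_1(x)$. In particular, the values of $S_1$ at points at bounded distance are comparable. It follows that $\varphi*S_1$ is comparable to $S_1$, and that
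\begin{equation}\label{Om}
\sum_{k\ge0}2^{-k\sigma}\sup_{B_{2^k}(x)}\Omega\le C\Omega(x),\qquad|D\Omega|+|D^2\Omega|+\|\Ds\Omega\|\le C\Omega .
\end{equation}

Given $x$, choose $P\in\PP$ such that $v=u-P$ satisfies
\begin{equation}\label{localv}
\|v\|_{C^{\sigma+\alpha}(B_4(x))}\le C\omega_4(x)\le C\Omega(x).
\end{equation}
Then $Z=\Delta P+\Delta\varphi*v$, and $\Delta P$ is constant. Since $\Delta\varphi$ annihilates affine functions, the same identity with the best polynomial on $B_{2^{k+1}}(x)$ gives $\osc_{B_{2^k}(x)}Z\le C\omega_{2^{k+1}}(x)$. Therefore
\begin{equation}\label{Z}
|DZ|+|D^2Z|+\|\Ds Z\|\le C\Omega,\qquad\text{and}\quad|Z|\le C\Omega\ \text{ if }d=1 .
\end{equation}

By the formula for the derivative of spherical means, $W=\Delta\tilde u$ in the sense of distributions, where
\[
\tilde u(x)=\frac2{s^2}\int_0^st\Big(\fint_{B_t(x)}u\Big)dt=\phi*u(x)
\]
and $\phi$ is a radial probability density supported in $\bar B_s$. The polynomial $P$ cancels in $W-Z$, so $\varphi_t*(W-Z)=\phi*\Delta\varphi_t*v-\varphi_t*\Delta\varphi*v$. By \eqref{localv}, for $0<t\le1$,
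\begin{equation}\label{Y}
\|W-Z\|_{C^{\sigma+\alpha}(B_1(x))}\le Cs^{-2}\Omega(x),\qquad|\varphi_t*(W-Z)|\le Ct^{\sigma+\alpha-2}\Omega .
\end{equation}

Finally, let $t_0=s^2/(2N)$. For $t\in[0,t_0]$, the function $u+tW$ is an average of $u$ and of the functions $u_h$ with $|h|=s$, the latter with total weight $t/t_0$. Since $m_2(s\rho)\le m_2(R)\le s^2\Omega$, Lemma \ref{midpoint} gives
\begin{equation}\label{sub}
L_au+c_a+tL_aW\ge-Ct\,\Omega\quad\text{for all }a\in\A,\ t\in[0,t_0].
\end{equation}

\emph{Step 2: a one-sided bound.} We claim that $W-Z\le C_1\Omega$ for a constant $C_1$. For $\zeta>0$ let $\Omega_\zeta=\Omega+\zeta\Xi$ and $\lambda=\sup(W-Z)/\Omega_\zeta$. We may assume that $\lambda\ge1$, and then the supremum is attained at some $x_0$. The function $g=\lambda\Omega_\zeta+Z-W$ is nonnegative and vanishes at $x_0$. From \eqref{sub} and $I[u]=0$ we get $\sup_aL_aW\ge-C\Omega$. Together with \eqref{Om} and \eqref{Z}, this gives
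\[
\gamma\int_{\RN}\frac{g(x_0+z)}{|z|^{N+\sigma}}\,dz\le\inf_aL_ag(x_0)\le C\lambda\Omega_\zeta(x_0).
\]
By \eqref{Y}, for every $t\in(0,1]$ the left-hand side is at least
\[
ct^{-\sigma}\varphi_t*g(x_0)\ge t^{-\sigma}(c\lambda-Ct^{-2})\Omega_\zeta(x_0).
\]
Taking $t$ to be a small constant, we obtain $\lambda\le C_1$. The claim follows as $\zeta\to0$.

\emph{Step 3: the logarithmic subsolution.} Define
\[
V=Z+(C_1+1)\Omega,\qquad q=\frac{V-W}{\Omega},\qquad\psi_0=-\Omega\log q .
\]
By Step 2, $q\ge1$. By \eqref{Om} and \eqref{Y}, $\|q\|_{C^{\sigma+\alpha}(B_1(x))}\le Cs^{-2}$. The chain rule, \eqref{mapping} and \eqref{Om} then give
\begin{equation}\label{psi0}
\|\psi_0\|_{C^{\sigma+\alpha}(B_1(x))}+\|\Ds\psi_0(x)\|+\sn{\Ds\psi_0}_{x,1}\le Cs^{-4}\Omega(x).
\end{equation}
Let $J(\tau)=\tau-1-\log\tau\ge0$ and
\[
G(x)=\int_{B_1}J\Big(\frac{q(x+z)}{q(x)}\Big)\frac{dz}{|z|^{N+\sigma}} .
\]
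For fixed $x$ we have the identity of functions
\[
\psi_0=\big(1-\log q(x)\big)\Omega+\frac{W-V}{q(x)}+\Omega\,J\Big(\frac q{q(x)}\Big).
\]
The last term is nonnegative and vanishes at $x$. Applying $L_a$ at $x$, and using \eqref{Om}, \eqref{Z} and $0\le\log q\le C|\log r|$, we find that $G(x)<\infty$ and
\[
L_a\psi_0(x)\ge\frac{L_aW(x)}{q(x)}+\big(cG(x)-C|\log r|\big)\Omega(x).
\]
We combine this with \eqref{sub}, used with $t/q(x)$ in place of $t$, to get
\begin{equation}\label{gain}
I[u+t\psi_0]\ge t\big(cG-C|\log r|\big)\Omega\quad\text{for }t\in[0,t_0].
\end{equation}

\emph{Step 4: $G$ controls the roughness at scale $r$.} We claim that
\begin{equation}\label{decay}
e_r(x)\le Cr^{\nu'}(1+G(x))\,\Omega(x).
\end{equation}
Fix $x$ and write $B_t$ for $B_t(x)$. For $t\le1$ the mean of $J(q/q(x))$ over $B_t$ is at most $Ct^\sigma G(x)$. Moreover $|\tau-1|\le C(J(\tau)+J(\tau)^{1/2})$ for all $\tau>0$. So, if $\ell=c_0(1+G(x))^{-1/\sigma}$ with $c_0\le1/2$ a small constant, then
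\begin{equation}\label{oscq}
\fint_{B_t}|q-q(x)|\le\frac12\Big(\frac t\ell\Big)^{\sigma/2}q(x)\quad\text{for }t\le\ell .
\end{equation}
On the other hand, $q\Omega=V-W$ is nonnegative, so \eqref{Y} gives
\begin{equation}\label{meanq}
\fint_{B_t}q\Omega\le C\varphi_{2t}*(V-W)(x)\le Ct^{\sigma+\alpha-2}\Omega(x)\quad\text{for }t\le1/2 .
\end{equation}
Taking $t=\ell$ in both estimates yields $q(x)\le C\ell^{\sigma+\alpha-2}$.

For $t\le1/2$ we now estimate
\[
O(t)=t^{2-\sigma}\inf_{P\in\PP}\fint_{B_t}|W-\Delta P|,\qquad\text{where }W=V-q\Omega .
\]
Here $\Delta P$ is zero if $d=1$, and an arbitrary constant if $d=2$. By \eqref{Om} and \eqref{Z}, the contribution of $V$ is at most $Ct^{d+1-\sigma}\Omega(x)$. The contribution of $q\Omega$ is at most $C\ell^\alpha(t/\ell)^b\,\Omega(x)$, where
\begin{itemize}
\item $b=\alpha$ if $t\ge\ell$, by \eqref{meanq};
\item $b=2-\sigma$ if $t\le\ell$ and $d=1$, since $\fint_{B_t}q\le2q(x)$ by \eqref{oscq};
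\item $b=2-\sigma/2$ if $t\le\ell$ and $d=2$, by \eqref{oscq} and the bound $|q\Omega-q(x)\Omega(x)|\le C\Omega(x)(|q-q(x)|+tq(x))$ on $B_t$.
\end{itemize}
In all cases $\ell^\alpha(t/\ell)^b\le\ell^{\alpha-\nu'}t^{\nu'}\le\ell^{-\sigma}t^{\nu'}$, by \eqref{nuprime} and $\nu'>\alpha$. Hence
\begin{equation}\label{O}
O(t)\le Ct^{\nu'}(1+G(x))\,\Omega(x).
\end{equation}

We pass from $W=\Delta\tilde u$ to $\tilde u$ by Campanato's iteration. Let $\tilde e_t$ be defined as $e_t(x)$, with $\tilde u$ in place of $u$. On $B_t$ write $\tilde u=P+u_1+u_2$, where $P$ is optimal for $O(t)$, $u_1$ solves $\Delta u_1=W-\Delta P$ with zero boundary values, and $u_2$ is harmonic. The bounds for the Green function of the ball give $t^{d-1-\sigma}\fint_{B_t}|D^{d-1}u_1|\le CO(t)$. For every $P'\in\PP$ the function $D^{d-1}(u_2-P')$ is harmonic, so
\[
\sup_{B_{t/2}}|D^{d+1}u_2|\le Ct^{\sigma-d-1}\big(\tilde e_t+O(t)\big).
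\]
Approximating $u_2$ by its Taylor polynomial of degree $d$, we obtain for $\vartheta\le1/2$
\[
\tilde e_{\vartheta t}\le C\vartheta^{d+1-\sigma}\tilde e_t+C_\vartheta O(t).
\]
By \eqref{nuprime} we can fix $\vartheta$ with $C\vartheta^{d+1-\sigma}\le\frac12\vartheta^{\nu'}$. Also $\tilde e_{1/2}\le C\Omega(x)$ by \eqref{localv}. Iterating and using \eqref{O}, we get $\tilde e_t\le Ct^{\nu'}(1+G(x))\Omega(x)$ for all $t\le1/2$.

Finally, convolution with $\phi$ preserves affine functions. So \eqref{localv} gives $|D^{d-1}(\tilde u-u)|\le Cs^{\sigma+1-d}\Omega(x)$ on $B_1$, and
\[
e_r(x)\le\tilde e_r+C(s/r)^{\sigma+1-d}\Omega(x)=\tilde e_r+Cr^2\Omega(x).
\]
This proves \eqref{decay}.

\emph{Step 5: conclusion.} By \eqref{gain} and \eqref{decay}, there is a constant $C_2$ such that
\[
I[u+t\psi_0]\ge t\big(C_2^{-1}r^{-\nu'}e_r-C|\log r|\,\Omega\big)\quad\text{for }t\in[0,t_0].
\]
Since $r\le1/2$ and $s$ is a fixed power of $r$, the value $t=C_2r^{\nu'+\kappa}$ is admissible if $\kappa$ is a large constant. We return to the original variables and set $\psi(x)=C_2r^{\nu'}\rho^\sigma\psi_0(x/\rho)$. By Lemma \ref{schauder} and \eqref{Tprop},
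\[
\Omega(x/\rho)\le CT_\rho(x)+s^{-2}m_2(R)\le Cr^{-\nu}T_R(x)+s^{-2}m_2(R).
\]
As $r^{\nu'-\nu}|\log r|\le Cr^\eta$, this gives (a) for large $\kappa$. Part (b) follows, again for large $\kappa$, from \eqref{psi0}, \eqref{scale} and $m_2(R)\le T_R$.
\end{proof}

\subsection{Summation over the scales}

\begin{proposition}\label{barrier}
For every $\delta=2^{-n}$, with $n\geq 0$ an integer, there is $\Psi\in C^{\sigma+\alpha}(\RN)$ such that, for all $x\in\RN$,
\begin{equation}\label{Psi}
|\Psi|\le C\delta^\nu,\qquad|D\Psi|\le C\delta^{\sigma-1},\qquad\|\Ds\Psi\|\le C,\qquad\sn{\Ds\Psi}_{x,\delta}\le CT_\delta(x),
\end{equation}
and
\begin{align}
u+\bar H\big(x,Du,\Ds(u+\Psi)\big)&\le-cT_\delta+C\E(\delta),\label{strictsub}\\
u+\bar H\big(x,Du,\Ds(u-\Psi)\big)&\ge cT_\delta-C\E(\delta).\label{strictsuper}
\end{align}
\end{proposition}

\begin{proof}
For $0\le j\le n$ let $R_j=2^j\delta$, and let $r_j$ be the largest power of $2$ not exceeding
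\[
r_*\big(1+\min\{j,n-j\}\big)^{-2/\eta}.
\]
Then $\sum_jr_j^\eta\le4r_*^\eta$. We fix $r_*\le1/2$ such that $4Cr_*^\eta\le1/2$, with $C$ as in Lemma \ref{onescale}(a). Since $r_j^{-\kappa}$ is bounded by a polynomial in $j$, and also by a polynomial in $n-j$, we have
\begin{equation}\label{sums}
\sum_{j=0}^n2^{-j\nu}r_j^{-\kappa}R_j^b\le C_b\,\delta^{\min\{b,\nu\}}\quad(b\ge0,\ b\ne\nu),\qquad\sum_{j=0}^n2^{-j\alpha}r_j^{-\kappa}\le C .
\end{equation}

Let $\psi_j$ be given by Lemma \ref{onescale} for $(R_j,r_j)$, and set
\[
\Psi=\lambda\sum_{j=0}^n2^{-j\nu}\psi_j .
\]
By \eqref{sums} with $b=0$, we can choose the constant $\lambda>0$ so that $\lambda\sum_j2^{-j\nu}r_j^{-\kappa}\le1$. Then $u+\Psi$ is a convex combination of $u$ and the functions $u+r_j^\kappa\psi_j$. Since $I$ is concave and $I[u]=0$,
\[
\lambda^{-1}I[u+\Psi]\ge\sum_{j=0}^n2^{-j\nu}e_{R_j}-C\sum_{j=0}^nr_j^\eta\,2^{-j\nu}T_{R_j}-C\sum_{j=0}^n2^{-j\nu}r_j^{-\kappa}m_2(R_j).
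\]
By \eqref{Tprop}, the terms with $j>n$ in the definition of $T_\delta$ add up to at most $C\delta^\nu$. So the first sum is at least $T_\delta-C\E(\delta)$. The second term is at most $T_\delta/2$ in absolute value, because $2^{-j\nu}T_{R_j}\le T_\delta$. The third is $O(\E(\delta))$ by \eqref{sums}. Since $\bar H\le\bar H_\Lambda$, this proves \eqref{strictsub}. Inequality \eqref{strictsuper} follows from \eqref{strictsub}, \eqref{eff} and the convexity of $\bar H$.

The first three bounds in \eqref{Psi} follow from Lemma \ref{onescale}(b), from $T_{R_j}\le CR_j^\alpha\le C$, and from \eqref{sums} with $b=\sigma+\alpha$, $\sigma-1$ and $0$. For the last one, \eqref{scale} gives
\[
\sn{\Ds\Psi}_{x,\delta}\le C\sum_{j=0}^n2^{-j\alpha}r_j^{-\kappa}\,2^{-j\nu}T_{R_j}(x)\le CT_\delta(x).\qedhere
\]
\end{proof}

\section{Rate of convergence: Proof of Theorem \ref{teorate}}\label{secrate}

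\begin{proof}
Let $\tau\in(0,1/2)$ be a constant to be fixed below; until then, $C$ and $c$ do not depend on $\tau$. Since $u^\epsilon$ and $u$ are bounded, we may assume $\epsilon\le\tau^2$. Choose $\delta=2^{-n}\le1$ with $\epsilon\le\tau^2\delta<2\epsilon$, and let $\Psi$ be given by Proposition \ref{barrier}.

We first bound $u^\epsilon-u$ from above. Let $v=u-\Psi$ and $\xi(x)=(x,Du(x),\Ds v(x))$. By Lemma \ref{cell}, the correctors $w_{\xi(x)}$ are bounded in $C^{\sigma+\alpha}$ and depend continuously on $x$ in the uniform norm. So for $\zeta>0$ the function
\[
\Phi(x)=u^\epsilon(x)-v(x)-\epsilon^\sigma w_{\xi(x)}(x/\epsilon)-\zeta\Xi(x)
\]
attains its maximum at some $\hat x$. Write $\hat w=w_{\xi(\hat x)}$, $T=T_\delta(\hat x)$ and
\[
o(t)=m_1(t)+\sup_{|x-\hat x|\le t}\|\Ds v(x)-\Ds v(\hat x)\| .
\]
Lemma \ref{cell}(c) gives $\|w_{\xi(x)}-\hat w\|_\infty\le C_3\,o(|x-\hat x|)$. By Lemma \ref{schauder}, \eqref{Psi} and \eqref{summ},
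\begin{equation}\label{o}
o(\tau\delta)\le C\tau^\alpha T,\qquad\sum_{k\ge0}2^{-k\sigma}o(2^k\delta)\le CT .
\end{equation}

We now freeze the corrector. With $\chi_1=1-\chi$, define
\[
\pi(x)=C_3\,o(\delta)\,\chi_1\Big(\frac{x-\hat x}{\tau\delta}\Big)+C_3\sum_{k\ge0}o(2^{k+1}\delta)\,\chi_1\Big(\frac{x-\hat x}{2^k\delta}\Big).
\]
This function is smooth and nonnegative, it vanishes at $\hat x$, and $\pi(x)\ge C_3\,o(|x-\hat x|)$ for $|x-\hat x|\ge\tau\delta$. By \eqref{o}, on $\bar B_{\tau\delta}(\hat x)$ we have
\[
|D\pi|\le C(\tau\delta)^{-1}T,\qquad\|\Ds\pi\|\le C(\tau\delta)^{-\sigma}T .
\]
The function
\[
\tilde\Phi(x)=u^\epsilon(x)-v(x)-\epsilon^\sigma\hat w(x/\epsilon)-\zeta\Xi(x)-\epsilon^\sigma\pi(x)
\]
equals $\Phi$ at $\hat x$, and is at most $\Phi$ outside $B_{\tau\delta}(\hat x)$. It therefore has a global maximum at some $\tilde x$ with $|\tilde x-\hat x|\le\tau\delta$. Let $\tilde y=\tilde x/\epsilon$. At this maximum,
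\begin{gather*}
\Ds u^\epsilon(\tilde x)\le\Ds v(\tilde x)+\Ds\hat w(\tilde y)+M_0\ \text{ on }S^{N-1},\qquad\|M_0\|\le C(\zeta+\tau^\sigma T),\\
|Du^\epsilon(\tilde x)-Du(\tilde x)|\le C(\delta^{\sigma-1}+\zeta),
\end{gather*}
where we used \eqref{Psi}, $T\le C$ and $\epsilon\le\tau^2\delta$.

The Hamiltonian $H$ is nonincreasing in $M$. Using successively \eqref{eq}, \eqref{A2}, \eqref{cp} with \eqref{o}, and \eqref{strictsuper}, we obtain
\begin{align*}
-u^\epsilon(\tilde x)&=H\big(\tilde x,\tilde y,Du^\epsilon(\tilde x),\Ds u^\epsilon(\tilde x)\big)\\
&\ge H\big(\hat x,\tilde y,Du(\hat x),\Ds v(\hat x)+\Ds\hat w(\tilde y)\big)-C\big(o(\tau\delta)+\tau^\sigma T+\E(\delta)+\zeta\big)\\
&\ge\bar H(\xi(\hat x))-C\big(\tau^\alpha T+\E(\delta)+\zeta\big)\\
&\ge-u(\hat x)+(c-C\tau^\alpha)T-C\big(\E(\delta)+\zeta\big).
\end{align*}
We fix $\tau$ so that $C\tau^\alpha\le c$. The term containing $T$ can then be dropped. Since $|u(\hat x)-u(\tilde x)|\le C\delta^\nu$, we get $u^\epsilon(\tilde x)-u(\tilde x)\le C(\E(\delta)+\zeta)$. Hence, for every $x\in\RN$,
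\[
\Phi(x)\le\tilde\Phi(\tilde x)\le u^\epsilon(\tilde x)-u(\tilde x)+\|\Psi\|_\infty+C\epsilon^\sigma\le C(\E(\delta)+\zeta).
\]
Letting $\zeta\to0$ gives $u^\epsilon(x)-u(x)\le C\E(\delta)\le C\E(\epsilon)$.

For the lower bound take $v=u+\Psi$, change the signs of $\zeta\Xi$ and $\epsilon^\sigma\pi$, and consider minimum points. All the inequalities are reversed, and \eqref{strictsub} replaces \eqref{strictsuper}.
\end{proof}

\section{Optimality: Proof of Theorem \ref{teoopt}}\label{secopt}

\begin{proof}
Let $k=2\pi/\epsilon$, and let $a_0$ be the constant for which $L_{a_0}=-(-\Delta)^{\sigma/2}$. In (i)--(iii) we take $a\equiv a_0$. In all four examples, a multiple of $\cos(2\pi y_1)$ solves the cell problem at $(x,0,0)$ with constant $0$, so $u\equiv0$. We write the equation as $\mathcal Lu^\epsilon=l$, and recall that $\|v\|_\infty\le\|\mathcal Lv\|_\infty$ by comparison.

\textit{(i)} Let $l=g(x_1)\cos(2\pi y_1)$, where $g(t)=\sum_{j\ge0}2^{-j\beta}\cos(2\pi2^jt)$ is Weierstrass' function, which belongs to $C^\beta$. For $\epsilon=2^{-n}$ the solution is $\mathbb Z^N$-periodic. Integrating the equation over a period gives $\int_{\TN}u^\epsilon=\epsilon^\beta/2$.

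\textit{(ii)} Let $l=\cos(2\pi y_1)$. Then $u^\epsilon=V_1:=\cos(kx_1)/(1+k^\sigma)$.

\textit{(iii)} Keep this $l$, and add the drift $f=(\sin(2\pi y_1),0,\dots,0)$. With $h=\frac12k/(1+k^\sigma)$ we have $\mathcal LV_1=l+h(1-\cos2kx_1)$. Let
\[
V_2=-h+\frac{h\cos2kx_1}{1+(2k)^\sigma}.
\]
Then $\mathcal L(V_1+V_2)=l+O(h^2)$. Hence $u^\epsilon=-h+O(h^2+\epsilon^\sigma)$, and $h\sim\frac12k^{1-\sigma}$.

\textit{(iv)} Let $a=a_0(1+\hat z_1\hat z_2\sin(2\pi y_1))$ and $l=\cos(2\pi y_1)\cos x_2$. Then
\[
\mathcal L=1+(-\Delta)^{\sigma/2}-\sin(kx_1)L',
\]
where $L'$ has kernel $a_0\hat z_1\hat z_2|z|^{-N-\sigma}$. Applying $\partial_{\xi_1}\partial_{\xi_2}$ to the identity $\int_{S^{N-1}}|\xi\cdot\hat z|^{\sigma+2}d\hat z=c|\xi|^{\sigma+2}$ shows that the symbol of $L'$ is $-c_1\xi_1\xi_2|\xi|^{\sigma-2}$, with $c_1>0$. Put $\lambda_j=1+(1+j^2k^2)^{\sigma/2}$ and
\[
h=\frac{c_1k(1+k^2)^{\sigma/2-1}}{2\lambda_1},\qquad V_1=\frac{\cos kx_1\cos x_2}{\lambda_1},\qquad V_2=h\Big(\frac12-\frac{\cos2kx_1}{\lambda_2}\Big)\sin x_2 .
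\]
Then $\mathcal LV_1=l-h(1-\cos2kx_1)\sin x_2$ and $\mathcal L(V_1+V_2)=l+O(\epsilon^2)$. Therefore $u^\epsilon=\frac h2\sin x_2+O(\epsilon^\sigma)$. Since $h\sim c_1/(2k)$ and $\sigma>1$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDV} X. Cabr\'e, S. Dipierro and E. Valdinoci, \emph{The Bernstein technique for integro-differential equations}, arXiv:2010.00376.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{The Evans-Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011), 1163--1187.

\bibitem{CSo} L. Caffarelli and P. E. Souganidis, \emph{Rates of convergence for the homogenization of fully nonlinear uniformly elliptic pde in random media}, Invent. Math. 180 (2010), 301--360.

\bibitem{CM} F. Camilli and C. Marchi, \emph{Rates of convergence in periodic homogenization of fully nonlinear uniformly elliptic PDEs}, Nonlinearity 22 (2009), 1481--1498.

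\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton-Jacobi equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{CCKW} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, \emph{Quantitative periodic homogenization for symmetric non-local stable-like operators}, arXiv:2409.08120.

\bibitem{CGT} A. Ciomaga, D. Ghilli and E. Topp, \emph{Periodic homogenization for weakly elliptic Hamilton-Jacobi-Bellman equations with critical fractional diffusion}, arXiv:2002.09252.

\bibitem{CRT} A. Ciomaga, A. Rodr\'iguez-Paredes and E. Topp, \emph{$C^{\sigma+\alpha}$ regularity for fractional Hamilton-Jacobi equations, and rates of convergence in periodic homogenization}, arXiv:2610.16211.

\bibitem{CV} P. Constantin and V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

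\bibitem{E89} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{E10} L. C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton-Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{FR} X. Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\bibitem{GTY} X. Guo, H. V. Tran and Y. Yu, \emph{Remarks on optimal rates of convergence in periodic homogenization of linear elliptic equations in non-divergence form}, Partial Differ. Equ. Appl. 1 (2020), no. 15.

\bibitem{KNW} K. Kim, S. Nowak and M. Weidner, \emph{Quantitative periodic homogenization and uniform regularity for nonlocal equations}, arXiv:2610.37209.

\bibitem{KL} S. Kim and K.-A. Lee, \emph{Higher order convergence rates in theory of homogenization: equations of non-divergence form}, Arch. Ration. Mech. Anal. 219 (2016), 1273--1304.

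\bibitem{K} N. V. Krylov, \emph{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}, Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton-Jacobi equations}, unpublished, 1987.

\bibitem{PSSZ} A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina, \emph{Operator estimates in homogenization of L\'evy-type operators with periodic coefficients}, arXiv:2412.20408.

\bibitem{RPT} A. Rodr\'iguez-Paredes and E. Topp, \emph{Rates of convergence in periodic homogenization of nonlocal Hamilton-Jacobi-Bellman equations}, ESAIM Control Optim. Calc. Var. 29 (2023), no. 43; arXiv:2012.02908.

\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, \emph{Semiconvexity estimates for nonlinear integro-differential equations}, arXiv:2306.16751.

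\bibitem{Sch} R. W. Schwab, \emph{Periodic homogenization for nonlinear integro-differential equations}, SIAM J. Math. Anal. 42 (2010), 2652--2680.

\bibitem{S} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 3571--3601.

\end{thebibliography}

\end{document}
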